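# Magnetic and light-induced dipolar splittings of ⁶Li *p*-wave Feshbach resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the orbital structure of the three lowest ⁶Li *p*-wave Feshbach resonances in an optical trap. A van der Waals wave function with no adjustable parameter gives magnetic splittings of +10.2, −4.2 and +13.9 mG at 159, 185 and 215 G. The electric dipoles induced by 1064 nm light add 0.16(5) mG per μK of light shift. The known doublet is therefore generally a triplet, and one far-detuned beam can cancel, reverse or enlarge the splitting. The light also removes the predicted stability of the $m_l=-1$ molecules. For transverse polarization this raises the $|m_l|=1$ share of the two-body loss from 0.50 to 0.63 at 185 G and from 0.54 to 0.69 at 215 G. The measured shares, so far unexplained, are 0.66(1) and 0.68(1).

## I. Introduction

The spin-spin interaction separates a *p*-wave Feshbach resonance (FR) into components with orbital projection $m_l=0$ and $m_l=\pm1$ [1]. The size and sign of this splitting decide between polar and axial pairing in a *p*-wave superfluid [2]. Induced electric dipoles interact with the same angular dependence. Their effect on cold collisions has been studied for strong static fields [3,4] and intense nonresonant light [5], and an electric splitting was predicted for polar LiRb [6]. In ⁴⁰K, light tuned near a molecular line has been used to merge and separate the three components [7].

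For ⁶Li, coupled-channels (cc) calculations predicted splittings of order 10 mG [8,9]. Gerken *et al.* resolved them at 159 and 215 G [10]. Peng *et al.* reached a precision of 0.1 mG, resolved the 185 G doublet and found its order reversed [11]. Their bound-state calculation traces the reversal to a triplet admixture with $M_S=0$. Yu *et al.* followed the 159 G doublet into a lattice [12]. Reference [11] also left an open question. The $|m_l|=1$ line is about twice as strong as the $m_l=0$ line in two-body loss, although $m_l=-1$ should not decay [8].

In this work we add the interaction induced by the trap light and obtain both splittings from one wave function. The magnetic part, derived without cc numerics, tests this wave function. The electric part exceeds the best experimental error bar in a trap only 1 μK deep, and it offers a two-body answer to the open question. All numbers were evaluated by hand from the formulas below. The appendices list the intermediate values.

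## II. Dipolar splitting

We use the frame-transformation form of quantum-defect theory [13,14], in Gaussian units. With the atomic mass $m$ and $C_6=1393.4$ a.u. [15], the units of length and energy are

$$\beta=(mC_6/\hbar^2)^{1/4}=62.52\,a_0,\qquad E_\beta=\hbar^2/m\beta^2=h\times153.52\ \text{MHz}.$$

Outside the exchange region, each hyperfine channel obeys

$$-\phi''+(2x^{-2}-x^{-6})\phi=\varepsilon\phi,\qquad x=r/\beta. \tag{1}$$

For $\varepsilon=-\kappa^2\le0$, let $\phi_\varepsilon$ be the decaying solution normalized by

$$\phi_\varepsilon\to x^{3/2}\left[\sin(z-\theta_T)+y(\varepsilon)\cos(z-\theta_T)\right],\qquad z=\frac1{2x^2}\to\infty. \tag{2}$$

The triplet scattering length, about $-2100\,a_0$ [16], is nearly infinite. This fixes $\theta_T=3\pi/8$ to within 0.014.

The model replaces exchange by two boundary conditions. Triplet components have no sine term. Singlet components have a fixed ratio $y_S$ of cosine to sine amplitude.

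The Wronskian of two solutions of Eq. (1) gives $dy/d\varepsilon=\int\phi_\varepsilon^2\,dx$. At threshold, $\phi_0=\sqrt{\pi x/2}\,J_{3/4}(z)$, which has norm $2/5$ and tail $A/x$ with $A^2=0.2325$. Below threshold the tail becomes $Ae^{-\kappa x}(1+\kappa x)/x$, which lowers the norm by $3A^2\kappa/2$. Hence

$$y=1-\tfrac25\kappa^2+A^2\kappa^3+\dots \tag{3}$$

The entrance channels $|1\rangle\oplus|1\rangle$, $|1\rangle\oplus|2\rangle$ and $|2\rangle\oplus|2\rangle$ have total spin projection $M_F=1,0,-1$. Each of these blocks contains five exchange-symmetric channels $|i\rangle$ and exactly one electronic singlet $|s\rangle$. Let $\hat\varepsilon=(E-H_{\rm spin})/E_\beta$, where $H_{\rm spin}$ is the hyperfine and Zeeman Hamiltonian of the two atoms. The molecular state is

$$|\Psi\rangle=\phi_{\hat\varepsilon}(x)|s\rangle=\sum_i\phi_{\varepsilon_i}(x)\,|i\rangle\langle i|s\rangle. \tag{4}$$

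This state solves Eq. (1) in every channel. Its sine term is proportional to $|s\rangle$, so the triplet condition holds. The singlet condition reads

$$F\equiv\sum_ip_i\,y(\varepsilon_i)=y_S,\qquad p_i=|\langle i|s\rangle|^2. \tag{5}$$

We evaluate Eq. (4) at the entrance threshold and at the measured fields [10], so $y_S$ is not an input.

Write the Zeeman energy as $b=\mu_eB$, with $\mu_e=h\times2.8031$ MHz/G. Define the norm $\mathcal N=\sum_ip_i\,y'(\varepsilon_i)$ and the slope $\mathcal M=-E_\beta\,\partial F/\partial b$, taken at fixed collision energy. Differentiating Eq. (5) gives the relative magnetic moment. Continuing Eq. (3) to a collision energy $E>0$ gives the elastic width:

$$\delta\mu=\mu_e\frac{\mathcal M}{\mathcal N},\qquad \hbar\Gamma(E)=\frac{2A^2p_{\rm open}}{\mathcal N}\frac{E^{3/2}}{E_\beta^{1/2}}. \tag{6}$$

The part of the spin-spin interaction that conserves $M_F$ is

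$$V_{ss}=-\frac{(g_s\mu_B)^2}{2r^3}\,P_2(\cos\theta)\,\hat T,\qquad \hat T=3S_z^2-\mathbf S^2.$$

The mean of $P_2$ is $2/5$ for $m_l=0$ and $-1/5$ for $m_l=\pm1$. A first-order energy shift $\langle V\rangle$ moves the FR by $-\langle V\rangle/\delta\mu$. The splitting $\delta=B_0-B_{\pm1}$ is therefore

$$\delta=\frac{3(g_s\mu_B)^2}{10\beta^3\mu_e}\frac{\mathcal T}{\mathcal M}=153.8\ \text{mG}\times\frac{\mathcal T}{\mathcal M},\qquad \mathcal T=\langle\Psi|\hat Tx^{-3}|\Psi\rangle. \tag{7}$$

To evaluate $\mathcal T$, put $\eta=y-y(\kappa=2)$ and interpolate $\phi=\phi_{\kappa=2}+\eta g_1+\eta^2g_2$ through $\kappa=0,2,3$. The first term drops out because $\hat T|s\rangle=0$. With $R_{jk}=\int g_jg_kx^{-3}dx$ from Appendix A,

$$\mathcal T=0.456\,T_{11}+2(0.134)\,T_{12}+0.119\,T_{22},\qquad T_{jk}=\langle s|\hat\eta^j\hat T\hat\eta^k|s\rangle. \tag{8}$$

Appendix B gives the $T_{jk}$ in closed form. Table I collects the results.

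**Table I.** Resonance parameters. The cc splittings are quoted as magnitudes.

| $B$ (G) | 159.10 | 185.09 | 214.83 |
|---|---|---|---|
| $F$ | 0.4885 | 0.4884 | 0.4884 |
| $\mathcal N$ | 0.0790 | 0.0765 | 0.0803 |
| $\mathcal M$ | 0.0663 | 0.0660 | 0.0663 |
| $10^3\,\mathcal T$ | 4.38 | −1.80 | 6.01 |
| $\mathcal J$, Eq. (10) | 0.537 | 0.536 | 0.539 |
| $\delta\mu/k_B$ (μK/G), Eq. (6) | 113 | 116 | 111 |
| same, cc [9] | 113 | 116 | 111 |
| $10^3\hbar\Gamma/E^{3/2}$ (μK$^{-1/2}$), Eq. (6) | 2.49 | 1.73 | 2.41 |
| same, cc [8] | – | 1.7 | 2.4 |
| **$\delta$ (mG), Eq. (7)** | **+10.2** | **−4.2** | **+13.9** |
| same, cc [10] | 10 | 4 | 13 |
| same, cc [8] | – | 3.6 | 12 |
| measured [10] | 10(1) | – | 13(1) |
| measured [11,12] | 7.6(3) | −3.5(1) | 11.2(1) |

The wave function passes three tests:

- The three values of $F$ agree to $2\times10^{-4}$, which corresponds to less than 0.2 G. They lie close to the *s*-wave value $y_S=a_S/(0.478\beta)-1=0.51$, for $a_S=45.2\,a_0$ [16].
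- The magnetic moments and elastic widths match the cc values to all quoted digits.
- The splittings are within 1 mG of the cc values of Ref. [10] and have the observed signs.

The reversal at 185 G has a simple origin. The singlet is a superposition of two configurations with opposite electron spins. Their hyperfine energies differ by $2a$ for $M_F=0$, but only by $a$ for $M_F=\pm1$, where $a$ is the hyperfine constant. The $M_S=0$ triplet amplitude is therefore almost twice as large at 185 G. It enters $\hat T$ with weight $-2$ and outweighs the $M_S=\pm1$ parts, which have weight $+1$.

The main model error comes from continuing Eq. (1) to $r=0$. The region $r<15\,a_0$ contributes about 0.12 to $R_{11}$, or $+2.0$, $-1.5$ and $+2.7$ mG to the three splittings. Our values exceed those of Refs. [11,12] by amounts of this size. Equation (7) thus explains the magnetic splittings, but it does not improve on cc accuracy.

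## III. Effects of the trap light

### A. Resonance positions

An electric field $\boldsymbol{\mathcal E}$ induces a dipole $\alpha\boldsymbol{\mathcal E}$ in each atom. We describe the field by the time-averaged tensor $U_{jk}=\alpha\,\overline{\mathcal E_j\mathcal E_k}/2$. Its trace $U$ is the magnitude of the single-atom light shift. The induced dipoles interact through

$$V_E=-\frac{2\alpha}{r^3}\sum_{jk}U_{jk}(3n_jn_k-\delta_{jk}),\qquad \mathbf n=\mathbf r/r.$$

In the basis $p_x,p_y,p_z$, the angular integral is

$$\langle p_c|3n_jn_k-\delta_{jk}|p_d\rangle=\tfrac35(\delta_{cj}\delta_{dk}+\delta_{ck}\delta_{dj})-\tfrac25\delta_{cd}\delta_{jk}.$$

To first order, the three resonance fields are thus the eigenvalues of

$$\boxed{\ \mathsf B=\bar B+\delta\left(\hat{\mathbf z}\hat{\mathbf z}-\tfrac13\right)+\chi\left(\mathsf U-\tfrac13U\right)\ } \tag{9}$$

where $\bar B$ is their mean and

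$$\chi=\frac{12\,\alpha}{5\beta^3\mu_e}\frac{\mathcal J}{\mathcal M},\qquad \mathcal J=\langle\Psi|x^{-3}|\Psi\rangle. \tag{10}$$

First order suffices for shifts of 100 mG, which correspond to less than $2\times10^{-3}E_\beta$.

The magnetic interaction acts only on the small triplet admixture, whereas $V_E$ acts on the whole molecule. Accordingly $\mathcal J$ is 90 to 300 times larger than $|\mathcal T|$. This is why weak fields matter in ⁶Li.

Table I gives $\mathcal J/\mathcal M=8.1$ for all three FRs. The static polarizability is $164.1\,a_0^3$ [15], and the 671 nm line raises it to about $270\,a_0^3$ at 1064 nm. We obtain

$$\chi_{1064}=0.16(5)\ \frac{\text{mG}}{\mu\text{K}},\qquad (\chi U)_{\rm static}=0.095(27)\ \text{mG}\times\left(\frac{\mathcal E}{\text{kV/cm}}\right)^2. \tag{11}$$

The region $r<15\,a_0$, where the point-dipole form fails, supplies 28% of $\mathcal J$. We take all of it as the uncertainty. This is an estimate rather than a bound, and it assumes that the laser is not close to a molecular line. The form of Eq. (9) does not depend on this region, because any anisotropic pair polarizability has the same angular dependence.

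For linear polarization at an angle $\vartheta$ to the magnetic field, one orbital is perpendicular to both directions. Relative to it, the other two FRs lie at

$$B_\pm=\tfrac12\left[\delta+\chi U\pm\sqrt{\delta^2+\chi^2U^2+2\delta\chi U\cos2\vartheta}\,\right]. \tag{12}$$

Parallel polarization preserves the doublet and changes its splitting to $\delta+\chi U$. Other angles generally produce a triplet. A measurement of $\delta$ to 0.1 mG therefore requires $U<0.6$ μK or an extrapolation to zero intensity.

The shift is below 1 mG in traps a few μK deep, so it does not reconcile the two measurements at 159 G. In the lattice of Ref. [12], at a depth of 1.8 μK, it accounts for at most about 0.3 mG of the observed 1.6 mG increase.

Equation (9) also solves the inverse problem. Let $\Lambda$ be any desired real, symmetric, traceless change of $\mathsf B$, with eigenvalues $\Lambda_1\le\Lambda_2\le\Lambda_3$. It requires $\mathsf U=\Lambda/\chi+U/3$. For any combination of beams at the same wavelength, $\mathsf U$ is positive semidefinite, so

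$$U\ge-3\Lambda_1/\chi. \tag{13}$$

A single beam attains this minimum. It propagates along the first eigenvector. Its polarization ellipse has axes along the other two, with light shifts $(\Lambda_2-\Lambda_1)/\chi$ and $(\Lambda_3-\Lambda_1)/\chi$.

Using the splittings measured in Refs. [11,12], we predict:

- The 185 G doublet merges at $U\approx22$ μK for polarization along $\mathbf B$, or in a parallel static field of 6 kV/cm.
- The 159 and 215 G doublets merge at $U\approx95$ and 140 μK for a circularly polarized beam along $\mathbf B$. Stronger light reverses them.
- A static field of 30 kV/cm along $\mathbf B$ adds about 85 mG to each splitting.

At $U=100$ μK, an atom scatters photons at the rate $\tfrac43(2\pi/\lambda)^3\alpha U/\hbar=0.14\ \text{s}^{-1}$. If the beam also forms the trap, $U$ varies by about $k_BT$ across a thermal cloud. The resulting broadening is only $\chi\,\delta\mu\approx2\%$ of the thermal width $k_BT/\delta\mu$.

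### B. Loss strengths

The molecules at 185 and 215 G decay by dipolar relaxation. Reference [8] gives the population decay rates

$$(\gamma_{+1},\gamma_0,\gamma_{-1})=(110,\ 110,\ <0.01)\ \text{s}^{-1}\quad\text{and}\quad(830,\ 220,\ <1)\ \text{s}^{-1},$$

respectively. The $m_l=-1$ state is protected because angular momentum conservation forces it to decay into an *f* wave. We set $\gamma_{-1}=0$ and write $\gamma=\gamma_{+1}$.

Transverse light breaks the axial symmetry on which this protection rests. Choose the transverse axes so that $U_{xy}=0$, and define $U_\perp=U_{xx}-U_{yy}$. For $\chi U\ll|\delta|$, coupling to $m_l=0$ is negligible. With a suitable phase convention, Eq. (9) gives the Hamiltonian of the states $m_l=\pm1$ in frequency units:

$$H=\frac12\begin{pmatrix}d&\Delta\\ \Delta&-d\end{pmatrix},\qquad \Delta=\frac{\chi\,\delta\mu\,U_\perp}{\hbar}. \tag{14}$$

Here $d$ allows for an intrinsic splitting of $m_l=\pm1$, for example from spin-rotation coupling [17]. Per μK of $U_\perp$, $\Delta$ is 2430 s⁻¹ at 185 G and 2320 s⁻¹ at 215 G. It thus exceeds the decay rates in ordinary traps. For $\Delta\gg\gamma,|d|$, the eigenstates are $p_x$ and $p_y$, and both decay at the rate $\gamma/2$.

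The area of the loss line can be found for any $\Delta$ and $d$. Each orbital couples to its own entrance wave with the width $\Gamma(E)$. At detuning $\nu$, the resonant scattering matrix is

$$S=1-i\Gamma G,\qquad G=\left[\nu-H+\tfrac i2(\hat\gamma+\Gamma)\right]^{-1},\qquad \hat\gamma=\mathrm{diag}(\gamma,0).$$

The total loss probability is $\mathrm{Tr}(1-S^\dagger S)=\Gamma\,\mathrm{Tr}(\hat\gamma GG^\dagger)$. Its integral over $\nu$ is $2\pi\Gamma\mathcal A_1$, where

$$\mathcal A_1=\gamma N_{++},\qquad N=\int\frac{d\nu}{2\pi}\,GG^\dagger.$$

By Parseval's theorem, $N$ is the time integral of a density matrix that starts at the identity and evolves under $H-\tfrac i2(\hat\gamma+\Gamma)$. Integrating its equation of motion gives

$$i[H,N]+\tfrac12\{\hat\gamma+\Gamma,N\}=1.$$

The off-diagonal element yields $N_{+-}=i\Delta(N_{++}-N_{--})/[2(\Gamma_2+id)]$, with $\Gamma_2=\Gamma+\gamma/2$. The diagonal elements then become

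$$(\gamma+\Gamma+W)N_{++}-WN_{--}=1,\qquad (\Gamma+W)N_{--}-WN_{++}=1,$$

where $W=\Delta^2\Gamma_2/[2(\Gamma_2^2+d^2)]$. Solving them gives

$$\mathcal A_1=\frac{\gamma(\Gamma+2W)}{\Gamma(\gamma+\Gamma)+W(\gamma+2\Gamma)},\qquad \mathcal A_0=\frac{\gamma_0}{\gamma_0+\Gamma}. \tag{15}$$

The second expression is the same calculation for the single state $m_l=0$.

As $W$ grows, $\mathcal A_1$ rises monotonically from $\gamma/(\gamma+\Gamma)$ to $2\gamma/(\gamma+2\Gamma)$. In a cold gas, $\Gamma\ll\gamma,\gamma_0$, and the formation of molecules limits the loss. Every decaying state then contributes the same area, whatever its decay rate. The light therefore changes the line ratio from 1:1 to 2:1.

For a Boltzmann gas, as assumed in Ref. [11], the areas are averaged with the weight $\Gamma(E)e^{-E/k_BT}\propto E^{3/2}e^{-E/k_BT}$. We use the three-point Gauss–Laguerre rule, with nodes $E/k_BT=1.220,\ 3.809,\ 8.471$ and weights $0.550,\ 0.426,\ 0.024$. At the temperatures of Ref. [11], Eq. (6) gives $\Gamma(k_BT)=6.5$ and 16.4 s⁻¹. Table II lists the resulting share $r_1=\langle\mathcal A_1\rangle/\langle\mathcal A_1+\mathcal A_0\rangle$.

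**Table II.** Share $r_1$ of the $|m_l|=1$ line in the two-body loss.

| | 185 G, 0.094 μK | 215 G, 0.139 μK |
|---|---|---|
| $U_\perp=0$ | 0.50 | 0.54 |
| $U_\perp=0.1$ μK, $d=0$ | 0.63 | 0.64 |
| $U_\perp=0.5$ μK, $d=2\pi\times100$ Hz | 0.63 | 0.68 |
| **Full mixing** | **0.63** | **0.69** |
| Measured [11] | 0.66(1) | 0.68(1) |

The full-mixing values contain no fitted parameter and do not depend on $\chi$ or $d$. They account for the whole anomaly at 215 G and about 80% of it at 185 G.

This explanation has two limits. It requires a transverse anisotropy of a few tenths of a μK, and we do not know the polarization used in Ref. [11]. Three-body relaxation, suggested there, may also contribute. The two mechanisms can be separated by turning the trap polarization along $\mathbf B$. In the two-body regime, $r_1$ should then fall to the first row of Table II.

## IV. Conclusion

The orbital structure of the ⁶Li *p*-wave FRs in an optical trap is set by a magnetic and an electric dipolar interaction, combined in Eq. (9). One wave function gives the size and sign of the three magnetic splittings and the coefficient of the electric one. The trap light is a systematic effect at the present 0.1 mG precision. When transversely polarized, it is sufficient to explain most of the observed loss anomaly. Long-lived $m_l=-1$ molecules consequently require light that is axially symmetric about $\mathbf B$. The same interaction tunes the splitting through zero without a near-resonant laser, which provides a control parameter for the polar-to-axial superfluid transition [2]. A measurement of the splitting against trap intensity would test Eq. (11) directly.

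## Appendix A: Radial functions

With $x=e^{-t}$ and $\phi=\sqrt x\,\psi$, Eq. (1) becomes

$$\ddot\psi=Q\psi,\qquad Q=\tfrac94+\kappa^2e^{-2t}-e^{4t}.$$

We use Numerov's recurrence with step 0.1:

$$w_{n+1}-2w_n+w_{n-1}=Q_n\psi_n/100,\qquad w_n=(1-Q_n/1200)\psi_n.$$

It starts at $t=-1.0$ and $-0.9$ from $\phi\propto e^{-\kappa x}(1+1/\kappa x)$, or from $\phi_0$ when $\kappa=0$. At $t=1.0$ and $1.1$ we match to the large-$z$ expansion

$$e^t\psi=\frac{\sin(\Phi-\theta_T)+y\cos(\Phi-\theta_T)}{\sqrt{d\Phi/dz}},\qquad \Phi=z+\frac5{32z}+\frac{\kappa^2}{32z^2}-\frac{0.0741}{z^3}-\frac{0.0444\kappa^2}{z^4}.$$

The normalized functions $\psi$ are:

| $t$ | $\kappa=0$ | $\kappa=2$ | $\kappa=3$ | $t$ | $\kappa=0$ | $\kappa=2$ | $\kappa=3$ |
|---|---|---|---|---|---|---|---|
| −1.0 | .1071 | .0028 | .0003 | 0.1 | .5288 | .2281 | .1335 |
| −0.9 | .1244 | .0050 | .0007 | 0.2 | .5981 | .2897 | .1837 |
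| −0.8 | .1445 | .0085 | .0014 | 0.3 | .6672 | .3591 | .2450 |
| −0.7 | .1677 | .0138 | .0028 | 0.4 | .7288 | .4321 | .3154 |
| −0.6 | .1946 | .0218 | .0053 | 0.5 | .7701 | .5006 | .3895 |
| −0.5 | .2258 | .0331 | .0096 | 0.6 | .7711 | .5501 | .4557 |
| −0.4 | .2617 | .0487 | .0164 | 0.7 | .7041 | .5572 | .4934 |
| −0.3 | .3030 | .0697 | .0268 | 0.8 | .5382 | .4907 | .4716 |
| −0.2 | .3501 | .0971 | .0422 | 0.9 | .2566 | .3213 | .3546 |
| −0.1 | .4036 | .1320 | .0641 | 1.0 | −.1038 | .0507 | .1271 |
| 0.0 | .4633 | .1755 | .0940 | 1.1 | −.3999 | −.2354 | −.1542 |

For $\kappa=0,1,2,3$ the matching gives $y=0.998,\ 0.783,\ 0.487,\ 0.230$. The exact value $y(0)=1$ reveals a phase error of 0.001. Removing it gives $y=1,\ 0.784,\ 0.488,\ 0.231$. For $1\le\kappa\le3$ we use

$$y=0.488-0.277(\kappa-2)+0.020(\kappa-2)^2.$$

Its derivative reproduces the directly integrated norms, 0.069 at $\kappa=2$ and 0.040 at $\kappa=3$. For $\kappa<1$ we add $-0.048\kappa^4$ to Eq. (3), which matches the value at $\kappa=1$.

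Integrals with weight $x^{-3}$ take the form $\int\psi_1\psi_2e^t\,dt$. We use the trapezoidal rule with an Euler–Maclaurin end correction, and the asymptotic forms outside the grid.

For $\kappa=0,2,3$, the integral $J=\int\phi^2x^{-3}dx$ is 1.040, 0.528 and 0.411. These include end contributions of 0.346, 0.214 and 0.180. The exact threshold value, from the Weber–Schafheitlin integral, is $\pi/[2\Gamma(3/4)^2]=1.046$, so the quadrature error there is 0.6%. Interpolation gives $J=0.528+0.638\eta+0.708\eta^2$, and $\mathcal J=\sum_ip_iJ(\eta_i)$.

Let $g_a$ and $g_b$ be the divided differences of $\phi$ with respect to $y$ between $\kappa=0,2$ and between $\kappa=2,3$. Their integrals are

$$(R_{aa},R_{ab},R_{bb})=(0.624,\ 0.474,\ 0.395),$$

each including an end contribution of 0.165. The interpolating functions are $g_1=0.334g_a+0.666g_b$ and $g_2=(g_a-g_b)/0.769$, which give the coefficients in Eq. (8). As a check, the integral for the divided difference between $\kappa=1$ and 2 is 0.545 by interpolation and 0.538 directly.

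## Appendix B: Spin factors

Let $a=h\times152.137$ MHz, and define

$$\Omega_\pm=\sqrt{(b\pm a/2)^2+2a^2},\qquad c_\pm^2-s_\pm^2=\frac{b\pm a/2}{\Omega_\pm},\qquad c_\pm^2+s_\pm^2=1.$$

In the basis $|m_s,m_i\rangle$, the atomic states are

$$\begin{aligned}
|1\rangle&=c_+|{\downarrow},1\rangle-s_+|{\uparrow},0\rangle, & |5\rangle&=s_+|{\downarrow},1\rangle+c_+|{\uparrow},0\rangle, & |6\rangle&=|{\uparrow},1\rangle,\\
|2\rangle&=c_-|{\downarrow},0\rangle-s_-|{\uparrow},-1\rangle, & |4\rangle&=s_-|{\downarrow},0\rangle+c_-|{\uparrow},-1\rangle, & |3\rangle&=|{\downarrow},-1\rangle.
\end{aligned}$$

Their energies are $E_{1,5}=-a/4\mp\Omega_+/2$, $E_{2,4}=-a/4\mp\Omega_-/2$ and $E_{3,6}=(a\mp b)/2$. We omit a nuclear Zeeman term that is constant within each block.

With braces denoting normalized symmetrization, the singlet is

$$|s\rangle=\tfrac1{\sqrt2}\left(\{{\uparrow}m,{\downarrow}m'\}-\{{\uparrow}m',{\downarrow}m\}\right),$$

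where $(m,m')=(0,1)$, $(-1,1)$ and $(-1,0)$ for the three FRs.

Let $\hat f$ be diagonal in the channels. Up to fixed signs, the triplet amplitudes of $\hat f|s\rangle$ are:

- $Y_n/\sqrt2$ on the states with $M_S=\pm1$;
- $X/2$ on the symmetric partner of $|s\rangle$;
- $Z/\sqrt2$ on $\{{\uparrow}0,{\downarrow}0\}$.

For two such operators it follows that

$$\langle s|\hat f\,\hat T\hat f'|s\rangle=\tfrac12\Big(\sum_nY_nY_n'-XX'-2ZZ'\Big).$$

**159 and 215 G.** At 159 G, label the channels $(11,15,55,26,46)$ by I to V and set $(c,s,c',s')=(c_+,s_+,c_-,s_-)$. At 215 G, use $(22,24,44,35,13)$ and exchange $+$ and $-$. Then $Z=0$ and

$$\begin{aligned}
p&=\left(c^2s^2,\ \tfrac12(c^2-s^2)^2,\ c^2s^2,\ \tfrac12c'^2,\ \tfrac12s'^2\right),\\
Y_1&=\sqrt2cs\,[c^2(f_{\rm II}-f_{\rm I})+s^2(f_{\rm III}-f_{\rm II})],\\
Y_2&=\sqrt2cs\,[s^2(f_{\rm II}-f_{\rm I})+c^2(f_{\rm III}-f_{\rm II})],\\
Y_3&=c's'(f_{\rm V}-f_{\rm IV}),\\
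X&=2(p_{\rm I}f_{\rm I}+p_{\rm II}f_{\rm II}+p_{\rm III}f_{\rm III}-p_{\rm IV}f_{\rm IV}-p_{\rm V}f_{\rm V}).
\end{aligned}$$

**185 G.** Label the channels $(12,14,25,45,36)$ by I to V. Then

$$\begin{aligned}
p&=\tfrac12\left(c_+^2s_-^2,\ c_+^2c_-^2,\ s_+^2s_-^2,\ s_+^2c_-^2,\ 1\right),\\
Y_1&=c_-s_-[c_+^2(f_{\rm II}-f_{\rm I})+s_+^2(f_{\rm IV}-f_{\rm III})],\\
Y_2&=c_+s_+[s_-^2(f_{\rm III}-f_{\rm I})+c_-^2(f_{\rm IV}-f_{\rm II})],\\
Z&=c_+s_+c_-s_-(f_{\rm I}-f_{\rm II}-f_{\rm III}+f_{\rm IV}),\\
X&=2(p_{\rm I}f_{\rm I}+p_{\rm II}f_{\rm II}+p_{\rm III}f_{\rm III}+p_{\rm IV}f_{\rm IV})-f_{\rm V}.
\end{aligned}$$

Channel I is the entrance channel, with $\kappa=0$ and $\eta=0.512$. The remaining values are:

| | 159 G | 185 G | 215 G |
|---|---|---|---|
| $s_+^2,\ s_-^2$ | .03772, .06779 | .02981, .05029 | .02340, .03720 |
| $\kappa_{\rm II\dots V}$ | 1.918, 2.712, 2.117, 2.696 | 1.791, 2.030, 2.707, 2.269 | 1.924, 2.721, 2.191, 0.409 |
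| $\eta_{\rm II\dots V}$ | .0229, −.1871, −.0320, −.1831 | .0589, −.0083, −.1858, −.0732 | .0211, −.1894, −.0523, .459 |
| $Y_n$ for $f=\eta$ | −.1289, −.0594, −.0380 | −.0972, −.0440 | −.1286, −.0591, .0774 |
| $X,\ Z$ for $f=\eta$ | .0854, 0 | .1472, .0102 | .0815, 0 |
| $10^3(T_{11},T_{12},T_{22})$ | 7.15, 3.21, 2.15 | −5.24, 1.63, 1.31 | 9.69, 4.76, 2.67 |
| $\mathcal M$ | .0646 + .0017 | .0612 + .0048 | .0588 + .0075 |

The two terms of $\mathcal M$ come from the field dependence of the thresholds and of the weights $p_i$, respectively.

## References

[1] C. Ticknor, C. A. Regal, D. S. Jin, and J. L. Bohn, Phys. Rev. A **69**, 042712 (2004).

[2] V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).

[3] M. Marinescu and L. You, Phys. Rev. Lett. **81**, 4596 (1998).

[4] B. Marcelis, B. Verhaar, and S. Kokkelmans, arXiv:0710.0733.

[5] A. Crubellier, R. González-Férez, C. P. Koch, and E. Luc-Koenig, arXiv:1807.05787.

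[6] Z. Li and K. W. Madison, arXiv:0902.2505.

[7] P. Peng *et al.*, arXiv:1710.08636.

[8] F. Chevy *et al.*, Phys. Rev. A **71**, 062710 (2005), Table I.

[9] J. Fuchs *et al.*, Phys. Rev. A **77**, 053616 (2008), Table I.

[10] M. Gerken, B. Tran, S. Häfner, E. Tiemann, B. Zhu, and M. Weidemüller, Phys. Rev. A **100**, 050701 (2019).

[11] S. Peng *et al.*, arXiv:2505.22409.

[12] H. Yu *et al.*, arXiv:2603.01818.

[13] B. Gao, E. Tiesinga, C. J. Williams, and P. S. Julienne, Phys. Rev. A **72**, 042719 (2005).

[14] T. M. Hanna, E. Tiesinga, and P. S. Julienne, arXiv:0903.0884.

[15] L.-Y. Tang, Z.-C. Yan, T.-Y. Shi, and J. F. Babb, arXiv:0905.2110.

[16] P. S. Julienne and J. M. Hutson, Phys. Rev. A **89**, 052715 (2014).

[17] B. Zhu *et al.*, arXiv:1910.12011.
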